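# A short proof of Koornwinder's second addition formula for continuous $q$-ultraspherical polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koornwinder's second addition formula expands a three-parameter family of Askey–Wilson polynomials in continuous $q$-ultraspherical polynomials, with a product of two ${}_2\phi_2$ series as coefficients. We prove it by separation of variables. Adding a contiguity relation to its reflection gives a difference equation that forces the coefficients to factor, and one limit gives the remaining constants. The only input beyond the definitions is the symmetry of the Askey–Wilson polynomials in their parameters, which is reproved in a short appendix.

## 1. The theorem and earlier proofs

Fix $0<q<1$ and put $\rho=q^{1/2}$. Write $(x)_j=\prod_{i=0}^{j-1}(1-xq^i)$ and $(x_1,\dots,x_r)_j=(x_1)_j\cdots(x_r)_j$. With $z=e^{i\theta}$, the Askey–Wilson polynomial $p_n(\cos\theta;\alpha,\beta,\gamma,\delta\mid q)$ is

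$$
p_n[z;\alpha,\beta,\gamma,\delta]=\alpha^{-n}\sum_{j=0}^n\frac{(q^{-n},\alpha\beta\gamma\delta q^{n-1})_j\,q^j}{(q)_j}\,(\alpha\beta q^j,\alpha\gamma q^j,\alpha\delta q^j)_{n-j}\,(\alpha z,\alpha/z)_j. \tag{1}
$$

It is a polynomial in $z+z^{-1}$, and it is symmetric in $\alpha,\beta,\gamma,\delta$ (see [2] or the appendix). The term $j=n$ shows that

$$
p_n[z;\alpha,\beta,\gamma,\delta]=(\alpha\beta\gamma\delta q^{n-1})_n\,z^{-n}+\text{higher powers of }z. \tag{2}
$$

Fix an integer $n\ge0$ and a parameter $a$. For $0\le k\le n$ put

$$
\begin{aligned}
P(z,s,t)&=p_n[z;\ \rho as/t,\ \rho at/s,\ -\rho ast,\ -\rho a/(st)],\\
R_k(z)&=p_k[z;\ a,\,-a,\,\rho a,\,-\rho a],\\
\Phi_k(s)&={}_2\phi_2\!\left(\genfrac{}{}{0pt}{}{q^{k-n},\ a^4q^{n+k+1}}{a^2q^{k+1},\ -a^2q^{k+1}s^2};q,-qs^2\right)
=\sum_{j=0}^{n-k}\frac{f_j\,s^{2j}}{(-a^2q^{k+1}s^2)_j},\\
F_k(s)&=s^{k-n}\,(-a^2q^{k+1}s^2)_{n-k}\,\Phi_k(s),
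\end{aligned}
$$

where

$$
f_j=q^{j(j+1)/2}\,\frac{(q^{k-n},a^4q^{n+k+1})_j}{(q,a^2q^{k+1})_j}.
$$

The $R_k$ are the continuous $q$-ultraspherical polynomials. The function $F_k$ is a Laurent polynomial with lowest term $s^{k-n}$.

**Theorem** (Koornwinder [7, Theorem 1.1]). *As an identity of rational functions of $a,s,t,z$,*

$$
P(z,s,t)=\sum_{k=0}^n c_k\,F_k(s)\,F_k(1/t)\,R_k(z), \tag{3}
$$

*where*

$$
c_k=(-1)^n\rho^{\,n^2+k}a^{n-k}\,(a^2q^{k+1})_{n-k}\,\frac{(q^{-n},a^4q^{n+1})_k}{(q,a^4q^k)_k}. \tag{4}
$$

Koornwinder states the theorem in two equivalent normalizations. This is the second, and the first is recovered in Section 3.

**Earlier proofs.** I know of two, both due to Koornwinder.

1. The analytic proof [7, §2] follows the method of Rahman and Verma [8]. It composes three changes of basis, using the $q$-Saalschütz sum and an expansion derived from [2], and so writes the coefficient of $R_k$ as a double sum. It then matches this double sum with the Bateman-type product formula [4, (8.4.7)], which supplies the factorization. Three further identities turn the factors into ${}_2\phi_2$ series.
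2. The case $a=1$ was obtained in [6] from zonal spherical functions on the quantum group $SU_q(2)$. The general case follows from it by repeated divided differences and rationality in $a$ [7, Remark 2.1].

**What is new.** The contribution is the proof. Both earlier proofs take the factorization from a substantial prior theorem. Here it comes from the elementary identity

$$
\Bigl(1-\frac{as}{t}z\Bigr)(1+astz)+s^2\Bigl(1+\frac{a}{st}z\Bigr)\Bigl(1-\frac{at}{s}z\Bigr)=(1+s^2)(1-a^2z^2). \tag{5}
$$

The argument needs no product formula, inversion formula, double sum, orthogonality relation or quantum group.

**Credit for the ingredients.** Lemma 1 is the contiguity relation of Kalnins and Miller [5]; see also [3, §3]. Its special case (6) is the known difference equation for $R_k$; see [1, (3.9)]. Both are proved below. The overall plan is that of the classical proof of the Legendre addition theorem by separation of variables.

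## 2. Proof

Both sides of (3) are rational in $a$, so we may assume that $a\ne0$ and $a^4\notin q^{\mathbb Z}$.

### Step 1. A difference equation for $P$

For a function $g$ with $g(z)=g(1/z)$, define

$$
M_{\alpha,\beta}\,g(z)=\frac{(1-\alpha z)(1-\beta z)}{1-z^2}\,g(\rho z)+(z\to1/z).
$$

Here $(z\to1/z)$ denotes the preceding term with $z$ replaced by $1/z$.

**Lemma 1.** *For every $n\ge0$,*

$$
M_{\alpha,\beta}\;p_n[z;\rho\alpha,\rho\beta,\gamma,\delta]=\rho^{-n}(1-\alpha\beta q^n)\;p_n[z;\alpha,\beta,\rho\gamma,\rho\delta].
$$

*Proof.* Put $\varphi_j(z)=(\alpha z,\alpha/z)_j$ and $\psi_j(z)=(\rho\alpha z,\rho\alpha/z)_j$. Since $(1-\alpha z)\psi_j(\rho z)=(1-\alpha q^jz)\varphi_j(z)$, we have

$$
M_{\alpha,\beta}\,\psi_j=\Bigl(\frac{(1-\alpha q^jz)(1-\beta z)}{1-z^2}+(z\to1/z)\Bigr)\varphi_j=(1-\alpha\beta q^j)\,\varphi_j.
$$

The lemma now holds term by term in (1), because

$$
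(1-\alpha\beta q^j)(\alpha\beta q^{j+1})_{n-j}=(1-\alpha\beta q^n)(\alpha\beta q^j)_{n-j}.\qquad\square
$$

Take $(\alpha,\beta,\gamma,\delta)=(a,-a,a,-a)$ and degree $k$. By parameter symmetry,

$$
M_{a,-a}\,R_k=\rho^{-k}(1+a^2q^k)\,R_k. \tag{6}
$$

Next take $(\alpha,\beta,\gamma,\delta)=(as/t,\,-ast,\,\rho at/s,\,-\rho a/(st))$ and degree $n$. Abbreviating $P(z,s,t)$ to $P(s)$, we get

$$
M_{as/t,\,-ast}\,P(s)=\rho^{-n}(1+a^2q^ns^2)\,P(s/\rho).
$$

The substitution $s\to-1/s$ permutes the four parameters of $P$, so $P(-1/s)=P(s)$. Making this substitution in the last equation gives

$$
M_{-a/(st),\,at/s}\,P(s)=\rho^{-n}(1+a^2q^ns^{-2})\,P(\rho s).
$$

Add $s^2$ times this equation to the previous one. The operator $M_{\alpha,\beta}$ depends linearly on the polynomial $(1-\alpha z)(1-\beta z)$, so (5) gives

$$
\rho^n(1+s^2)\,M_{a,-a}\,P(s)=(1+a^2q^ns^2)\,P(s/\rho)+(s^2+a^2q^n)\,P(\rho s). \tag{7}
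$$

### Step 2. The coefficients factor

By (2), $R_k$ has lowest term $(a^4q^k)_k\,z^{-k}\neq0$. So $R_0,\dots,R_n$ form a basis of the polynomials of degree at most $n$ in $z+z^{-1}$. Hence

$$
P(z,s,t)=\sum_{k=0}^nG_k(s,t)\,R_k(z)
$$

with unique Laurent polynomials $G_k$. By (6) and (7), for each fixed $t$ the function $G(s)=G_k(s,t)$ satisfies

$$
(1+a^2q^ns^2)\,G(s/\rho)+(s^2+a^2q^n)\,G(\rho s)-\rho^{n-k}(1+a^2q^k)(1+s^2)\,G(s)=0. \tag{8}
$$

**Lemma 2.** *The Laurent polynomial solutions of (8) are exactly the constant multiples of $F_k$.*

*Proof.* Let $s^d$ be the lowest power in a nonzero solution. The coefficient of $s^d$ in (8) gives

$$
(\rho^{-d}-\rho^{n-k})(1-a^2\rho^{n+k+d})=0.
$$

The second factor is nonzero by our assumption on $a$, so $d=k-n$. Thus a solution is determined by its coefficient of $s^{k-n}$, and the solution space has dimension at most one.

It remains to check that $F_k$ is a solution. Put $m=n-k$, and write the left side of (8) as $\rho^m\,\mathcal DG$. By definition,

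$$
F_k=\sum_{j=0}^mf_je_j,\qquad e_j(s)=s^{2j-m}\,\frac{(-a^2q^{k+1}s^2)_m}{(-a^2q^{k+1}s^2)_j}\quad(j\ge0).
$$

Fix $j$ and put $x=s^2$, $N=a^2q^n$ and $B=a^2q^{k+j}$. Then $B/N=q^{j-m}$, and

$$
\frac{e_j(s/\rho)}{e_j(s)}=\rho^{m-2j}\frac{1+Bx}{1+Nx},\qquad
\frac{e_j(\rho s)}{e_j(s)}=\rho^{2j-m}\frac{1+qNx}{1+qBx},\qquad
\frac{e_{j+1}(s)}{e_j(s)}=\frac{x}{1+qBx}.
$$

Therefore

$$
\frac{\mathcal De_j}{e_j}=q^{-j}(1+Bx)+\frac BN\cdot\frac{(x+N)(1+qNx)}{1+qBx}-(1+a^2q^k)(1+x).
$$

The middle term equals $x+B-(1-B/N)(1-qBN)\,x/(1+qBx)$. Hence $\mathcal De_j=u_je_j-v_je_{j+1}$, where

$$
u_j=(q^{-j}-1)(1-a^2q^{k+j}),\qquad v_j=(1-q^{j-m})(1-a^4q^{n+k+j+1}).
$$

Since $u_0=v_m=0$ and $f_{j+1}u_{j+1}=f_jv_j$, the sum $\mathcal DF_k=\sum_{j=0}^m f_j\,\mathcal De_j$ telescopes to zero. $\square$

Thus $G_k(s,t)=F_k(s)H_k(t)$ for some function $H_k$. The substitution $(s,t)\to(1/t,1/s)$ also permutes the parameters of $P$, so

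$$
F_k(s)H_k(t)=F_k(1/t)H_k(1/s).
$$

Fixing any $s$ with $F_k(s)\ne0$ shows that $H_k(t)$ is a constant multiple of $F_k(1/t)$. This proves (3) with some constants $c_k$ independent of $z,s,t$.

### Step 3. The constants

In (3) put $t=1/s$ and $z=s^2/y$, multiply by $s^{2n}$, and let $s\to0$ with $y\neq0$ fixed. The lowest terms of $F_k$ and $R_k$ show that the right side tends to

$$
\sum_{k=0}^nc_k\,(a^4q^k)_k\,y^k.
$$

On the left side use (1) with $(\alpha,\beta,\gamma,\delta)=(-\rho a,\,-\rho a,\,\rho as^2,\,\rho as^{-2})$. In the $k$th term, the factors $(\alpha\gamma q^k)_{n-k}$ and $(\alpha z)_k$ tend to $1$, while

$$
s^{2(n-k)}(\alpha\delta q^k)_{n-k}\to a^{2(n-k)}\rho^{\,n(n+1)-k(k+1)},\qquad
s^{2k}(\alpha/z)_k\to\rho^{\,k^2}(ay)^k.
$$

So the left side tends to

$$
\sum_{k=0}^n(-1)^n\rho^{\,n^2+k}a^{n-k}\,(a^2q^{k+1})_{n-k}\,\frac{(q^{-n},a^4q^{n+1})_k}{(q)_k}\,y^k.
$$

Comparing coefficients of $y^k$ gives (4). The theorem is proved. $\blacksquare$

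## 3. The other normalization

Let $r_n[z;\alpha,\beta,\gamma,\delta]=\alpha^np_n[z;\alpha,\beta,\gamma,\delta]/(\alpha\beta,\alpha\gamma,\alpha\delta)_n$. Since $(a^2,-a^2,\rho a^2,-\rho a^2)_k=(a^4)_{2k}=(a^4,a^4q^k)_k$, we have

$$
\frac{R_k(z)}{(a^4q^k)_k}=a^{-k}\,\frac{(a^4)_k}{(a^2)_k}\,r_k[z;a,-a,\rho a,-\rho a],
\qquad
\frac{(a^4)_k}{(a^2)_k}=(1+a^2)\frac{(1-a^2q^k)(a^4q)_k}{(1-a^4q^k)(a^2q)_k}.
$$

Multiplying (3) by $(\rho as/t)^n/(a^2q,-a^2qs^2,-a^2qt^{-2})_n$ therefore gives

$$
\begin{aligned}
&r_n[z;\rho as/t,\rho at/s,-\rho ast,-\rho a/(st)]=(-1)^na^{2n}q^{n(n+1)/2}(1+a^2)\\
&\quad\times\sum_{k=0}^n\frac{(1-a^2q^k)\,(q^{-n},a^4q,a^4q^{n+1})_k\,(\rho a^{-2}s/t)^k}{(1-a^4q^k)\,(q,a^2q,a^2q,-a^2qs^2,-a^2qt^{-2})_k}\,
\Phi_k(s)\,\Phi_k(1/t)\,r_k[z;a,-a,\rho a,-\rho a].
\end{aligned}
$$

This is the first formula of [7, Theorem 1.1]. Both formulas are rational identities, so they hold at all complex parameter values where their terms are defined, and by continuity at removable singularities. In particular, they include the $q$-Legendre case $a=1$.

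## Appendix. Parameter symmetry

This textbook fact [2], [4, §7.5] is included only to make the paper independent of all cited results. The argument uses the Kalnins–Miller factorization of the Askey–Wilson operator [5].

Formula (1) is visibly symmetric in $\beta,\gamma,\delta$. It therefore suffices to show, for generic parameters, that $Q=p_n[z;\rho\alpha,\rho\beta,\gamma,\delta]$ is symmetric in $\alpha,\beta$.

Keep $\varphi_j$ and $\psi_j$ from the proof of Lemma 1, which did not use symmetry. For $j\ge1$ and $\zeta=\rho\alpha q^{j-1}$,

$$
\frac{M_{\gamma,\delta}\,\varphi_j}{\psi_{j-1}}=\frac{(1-\gamma z)(1-\delta z)(1-\zeta z)(1-q^{-j}\zeta/z)}{1-z^2}+(z\to1/z).
$$

The poles at $z=\pm1$ cancel, so this is a polynomial of degree at most one in $z+z^{-1}$. Write it as $\mu_j(1-\zeta z)(1-\zeta/z)+\nu_j$. Letting $z\to\infty$, and then setting $z=\zeta$, gives

$$
\mu_j=q^{-j}-\gamma\delta,\qquad \nu_j=(1-q^{-j})(1-\rho\alpha\gamma q^{j-1})(1-\rho\alpha\delta q^{j-1}).
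$$

Hence the operator $A=M_{\gamma,\delta}M_{\alpha,\beta}$ satisfies

$$
A\psi_j=\lambda_j\psi_j+(1-\alpha\beta q^j)\,\nu_j\,\psi_{j-1},\qquad \lambda_j=(1-\alpha\beta q^j)(q^{-j}-\gamma\delta).
$$

For $j=0$ this holds with the last term omitted. By (1), the coefficients in $Q=\sum_{j=0}^n b_j\psi_j$ satisfy

$$
b_{j+1}(1-\alpha\beta q^{j+1})\,\nu_{j+1}=(q^{-n}-q^{-j})(1-\alpha\beta\gamma\delta q^{n+j})\,b_j=(\lambda_n-\lambda_j)\,b_j,
$$

so $AQ=\lambda_nQ$. The $\lambda_j$ are distinct for generic parameters. Among polynomials in $z+z^{-1}$, the polynomial $Q$ is therefore determined by $A$, by $\lambda_n$, and by its coefficient of $z^{-n}$, given by (2). All three are symmetric in $\alpha,\beta$, and hence so is $Q$. $\square$
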